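\documentclass[preprint,12pt,number,sort&compress]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\makeatletter
\def\ps@pprintTitle{%
  \def\@oddhead{}\def\@evenhead{}%
  \def\@oddfoot{\hfil\thepage\hfil}\let\@evenfoot\@oddfoot}
\makeatother

\begin{document}
\begin{frontmatter}
\title{Local Cyclicity beyond the Parameter Count in Planar Polynomial Systems via Rational Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $M(n)$ be the largest number of limit cycles that can bifurcate from an elementary center or focus of a planar polynomial system of degree $n$. We prove that $M(n)\ge\frac75n^2-O(n^{3/2})$. This disproves the conjectured value $M(n)=n^2+3n-6$, which we show to be too small for $n=22$ and for every $n\ge30$. The proof uses an analytic involution and rational descent to count the deformations that destroy a center, and then lets the same deformations act on many small circles at once. We also construct weak foci of order $2n^2-O(n^{3/2})$, asymptotically twice the largest order previously known.
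\end{abstract}
\begin{keyword}
Local cyclicity \sep small-amplitude limit cycle \sep weak focus \sep analytic involution \sep L\"uroth theorem \sep ramification
\MSC[2020] Primary 34C07 \sep Secondary 34C05 \sep 34C23
\end{keyword}
\end{frontmatter}

\section{Introduction and main results}\label{sec:intro}
The local form of Hilbert's sixteenth problem asks how many limit cycles can be born at one equilibrium. Let $X_0$ be a real planar polynomial vector field of degree at most $n$ whose linear part at the origin has nonreal eigenvalues, so that the origin is an elementary center or focus. Its \emph{cyclicity} is the largest number of limit cycles that occur in arbitrarily small neighborhoods of the origin for fields of degree at most $n$ arbitrarily close to $X_0$. The maximum over all such $X_0$ is denoted by $M(n)$. A related invariant is read from the return map $\Pi$. If the eigenvalues are purely imaginary and the origin is not a center, then the first term of $\Pi(r)-r$ has an odd exponent $2\ell+1$, and the origin is a \emph{weak focus of order} $\ell$. See \cite{Roussarie1998} for background.

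Bautin proved that $M(2)=3$ \cite{Bautin1952}. For cubic systems, eleven small cycles were found by \.Zo\l\k adek \cite{Zoladek1995} and by Christopher \cite{Christopher2005}, and twelve by Yu and Tian \cite{YuTian2014}, with the proof completed by Gin\'e, Gouveia and Torregrosa \cite{GGT2021}. These numbers are close to the number of parameters that remain after normalization. A count of parameters led Gin\'e to the conjectural value $n^2+3n-7$ \cite{Gine2012}. In view of the cubic examples it was raised by one in \cite{GGT2021}, and the conjecture became
\begin{equation}\label{eq:conjecture}
M(n)=n^2+3n-6\qquad(n\ge3).
\end{equation}

In higher degrees the known lower bounds are compatible with \eqref{eq:conjecture}. Symbolic computation gives, for example, $M(4)\ge21$, $M(5)\ge33$ and $M(7)\ge61$ \cite{GGT2021,GouveiaTorregrosa2021}, and $M(n)\ge n^2+n-2$ for $4\le n\le13$ \cite{LiangTorregrosa2015}. In arbitrary degree, Otrokov obtained $\frac12n^2+O(n)$ cycles \cite{Otrokov1954}. The best general bound known to us is $n^2-2$, from Movasati's work on logarithmic centers \cite{Movasati2004}. Weak foci of order $n^2-1$ exist in even degree \cite{QiuYang2009,LlibreRabanal2012}. Dong, Liu and Yang \cite{DongLiuYang} showed that the chain of ideals generated by the focus quantities does not stabilize before the index $2n^2+O(n)$, but their bound for the order itself is still $n^2+O(n)$.

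Much faster growth is known for the total number of limit cycles. Christopher and Lloyd obtained a bound of order $n^2\log n$ \cite{ChristopherLloyd1995}, and recently Lundberg constructed a number of nested cycles proportional to $n^4$ \cite{Lundberg2026}; see also \cite{LiuQinSun2026}. These theorems do not assert that the cycles bifurcate from one elementary equilibrium. Rescaling does not help, because shrinking a given nest makes the nonlinear coefficients unbounded.

We work with the systems
\begin{equation}\label{eq:family}
\dot x=-y(1+G)+\varepsilon U_x,\qquad
\dot y=x(1+G)+\varepsilon U_y,
\end{equation}
where $G$ and $U$ are real polynomials with $\deg G\le n-1$ and $\deg U\le n+1$, $G$ vanishes at the origin, and $U$ vanishes there to order at least two. Perturbations of a multiple of the linear center were used to construct weak foci in \cite{LlibreRabanal2012,DongLiuYang}.

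Two difficulties must be overcome to exceed \eqref{eq:conjecture}. The first is that ranks of focus quantities cannot be computed directly in arbitrary degree. Here we adapt the method by which Li, Cai and Sun \cite{LiCaiSun2026} classified the centers of a quintic family. They express the center condition by a local analytic involution, descend to a common rational generator by L\"uroth's theorem, and restrict this generator by its ramification. We prescribe the generator and apply the same three steps to the linearized center condition. The use of L\"uroth's theorem for Li\'enard centers and for moment conditions goes back to Christopher \cite{Christopher1999,Christopher2000}. Gavrilov \cite{Gavrilov2020} applied it to tangent cones of center sets of Abel equations, and Pakovich \cite{Pakovich2013} studied moment conditions for general rational functions.

The second difficulty is that the usual Bautin argument spends one parameter on each cycle. We arrange that the bifurcation functions have the form $r^j\Psi(a(r))$, where $a$ is a polynomial with many small positive roots. One coefficient of $\Psi$ then creates cycles near all these roots together. Replication by a polynomial substitution is also the principle of \cite{ChristopherLloyd1995}. In our construction the substitution appears only in the bifurcation function, so the phase plane is not folded and the equilibrium remains elementary.

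\begin{theorem}[Local cyclicity]\label{thm:main}
As $n\to\infty$,
\[
M(n)\ge\frac75n^2-O(n^{3/2}).
\]
Moreover, $M(n)>n^2+3n-6$ for $n=22,24,26,28$ and for every $n\ge30$. In particular, conjecture \eqref{eq:conjecture} is false.
\end{theorem}

Thus, for large $n$, one center can produce more limit cycles than the $(n+1)(n+2)$ coefficients of the vector field. The same family also contains weak foci of high order.

\begin{theorem}[Order of a weak focus]\label{thm:focus}
For every even $n\ge26$ there is a real system with linear part $(-y,x)$ and homogeneous nonlinear part of degree $n$ whose origin is a weak focus of order at least
\[
(n-1)\bigl(2n-10\sqrt n\bigr).
\]
Hence, for $n$ of either parity, systems of degree at most $n$ have weak foci of order at least $2n^2-O(n^{3/2})$.
\end{theorem}

We do not claim that the constants $7/5$ and $2$ are optimal, and the true growth of $M(n)$ is not determined here.

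Section~\ref{sec:polar} computes the bifurcation functions, and Section~\ref{sec:descent} bounds the dimensions of the spaces that they form. Section~\ref{sec:fibers} converts these dimensions into limit cycles. Theorem~\ref{thm:main} is proved in Section~\ref{sec:parameters}, with eight low degrees tabulated in \ref{app:table}. Theorem~\ref{thm:focus} is proved in Section~\ref{sec:focus}.

\section{Polar reduction and the first variation}\label{sec:polar}
Put $N=n-1$, $x=r\cos\theta$ and $y=r\sin\theta$. A prime on a function of $\theta$ denotes its derivative, and $b_+=\max(b,0)$. For $j\ge0$ let $\calT_j$ be the real span of
\[
\cos k\theta,\quad \sin k\theta\qquad(0\le k\le j,\quad k\equiv j\bmod2),
\]
and let $\calT_j=0$ for $j<0$. For $j\ge0$, the space $r^j\calT_j$ consists of all homogeneous polynomials of degree $j$ in $x,y$, and $\dim\calT_j=j+1$.

The data of \eqref{eq:family} can be written as
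\begin{equation}\label{eq:FG}
G=\sum_{j=1}^Nr^jg_j,\qquad
U=\sum_{j=0}^N\frac{r^{j+2}f_j}{j+2},\qquad
F:=\frac{U_r}{r}=\sum_{j=0}^Nr^jf_j,
\end{equation}
with arbitrary $g_j\in\calT_j$ and $f_j\in\calT_{j+2}$. We specify a system by $F,G$ and $\varepsilon$. Its orbits satisfy
\begin{equation}\label{eq:polar}
\frac{dr}{d\theta}=\frac{\varepsilon rF}{1+G+\varepsilon r^{-2}U_\theta}.
\end{equation}
Suppose that $1+G>0$ for $r\le R$. For small $\varepsilon$, every solution with $r(0)\in[0,R]$ exists on $[0,2\pi]$ and stays within $O(\varepsilon)$ of its initial value. The return map has the form
\begin{equation}\label{eq:return}
\Pi(r)=r+\varepsilon r\Delta(r),\qquad
\Delta(r)\big|_{\varepsilon=0}=I(r):=\int_0^{2\pi}\frac{F}{1+G}\,d\theta,
\end{equation}
where $\Delta$ is jointly analytic in $r$, $\varepsilon$ and the coefficients of $F,G$.

\paragraph*{A common angular generator}
Fix odd integers $e\ge3$ and $q\ge1$ with $eq\le N$, and set
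\begin{equation}\label{eq:mpL}
m=eq,\qquad p=m-e,\qquad L=\left\lfloor\frac{N-m}2\right\rfloor.
\end{equation}
Thus $m$ is odd and $p$ is even. Let $W\in\calT_e$ have degree exactly $e$, and put
\begin{equation}\label{eq:a}
a(r)=r^m\prod_{i=1}^L(r^2-r_i^2),\qquad r_i=\frac{iR}{L+1}.
\end{equation}
We take $R>0$ so small that $|a(r)W(\theta)^q|\le\frac12$ for $0\le r\le R$. Since $m+2L\le N$, the pair
\begin{equation}\label{eq:base}
F_0=a(r)W'(\theta),\qquad G_0=a(r)W(\theta)^q
\end{equation}
has the form \eqref{eq:FG}. For this pair the integrand in \eqref{eq:return} is the derivative of a function of $W$, so $I\equiv0$. This is an instance of the composition condition of Alwash and Lloyd \cite{AlwashLloyd1987}.

For a real trigonometric polynomial $\Phi$ and $|s|\max|W|^q<1$, define
\begin{equation}\label{eq:Psi}
\Psi_\Phi(s)=s\int_0^{2\pi}\frac{\Phi\,W'}{(1+sW^q)^2}\,d\theta,\qquad
\Psi_*(s)=\int_0^{2\pi}\frac{d\theta}{1+sW^q}.
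\end{equation}
For $1\le j\le N$ put
\[
\calU_j=\{qW^{q-1}\phi-\gamma:\ \phi\in\calT_{j+2},\ \gamma\in\calT_j\}\subset\calT_{j+p+2}.
\]
Let $\calV_j$ be the span of the functions $\Psi_\Phi$ with $\Phi\in\calU_j$, together with $\Psi_*$ when $j$ is even.

\begin{proposition}\label{prop:variation}
Let $J(r)$ be a linear combination of the functions
\begin{equation}\label{eq:available}
\begin{aligned}
&r^j\Psi(a(r)),&&1\le j\le N,\quad \Psi\in\calV_j,\\
&r^j\Psi_*(a(r)),&&0\le j\le N,\quad j\text{ even}.
\end{aligned}
\end{equation}
There is a pair $F_1,G_1$ of the form \eqref{eq:FG} such that, for $F=F_0+tF_1$ and $G=G_0+tG_1$, one has $I=tJ+O(t^2)$ uniformly on $[0,R]$.
\end{proposition}
\begin{proof}
The derivative of $I$ at $t=0$ is
\[
\int_0^{2\pi}\left(\frac{F_1}{1+aW^q}-\frac{aW'G_1}{(1+aW^q)^2}\right)d\theta,
\]
which is linear in $(F_1,G_1)$. For even $j$, the pair $(r^j,0)$ gives $r^j\Psi_*(a)$. Integration by parts gives
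\[
\int_0^{2\pi}\frac{\phi'}{1+aW^q}\,d\theta
=a\int_0^{2\pi}\frac{qW^{q-1}\phi\,W'}{(1+aW^q)^2}\,d\theta.
\]
Hence the pair $(r^j\phi',r^j\gamma)$ gives $r^j\Psi_\Phi(a)$ with $\Phi=qW^{q-1}\phi-\gamma$.
\end{proof}

\begin{lemma}\label{lem:U}
For $1\le j\le N$,
\[
\dim\calU_j=\min(2j+4,\ j+p+3).
\]
In particular, $\calU_N=\calT_{N+p+2}$. Every $\Psi\in\calV_j$ satisfies $\Psi(-s)=(-1)^j\Psi(s)$.
\end{lemma}
\begin{proof}
The pairs $(\phi,\gamma)$ form a space of dimension $2j+4$. Degrees of real trigonometric polynomials add under multiplication, and $W^{q-1}$ has the even degree $p$. The kernel of $(\phi,\gamma)\mapsto qW^{q-1}\phi-\gamma$ is therefore parametrized by $\phi\in\calT_{j-p}$, and has dimension $(j-p+1)_+$. This proves the dimension formula. The statement on $\calU_N$ follows because $N\ge p$.

The shift $\theta\mapsto\theta+\pi$ changes the signs of $W^q$ and $W'$, and multiplies each $\Phi\in\calU_j$ by $(-1)^j$. Applying it in \eqref{eq:Psi} gives the parity.
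\end{proof}

\section{Rational descent and the dimension bound}\label{sec:descent}
To estimate $\dim\calV_j$ we determine the kernel of $\Phi\mapsto\Psi_\Phi$. Call $W\in\calT_e$ \emph{simply ramified} if it has $2e$ nondegenerate critical points on the circle and their critical values are pairwise distinct. Such a $W$ has degree exactly $e$.

Simply ramified elements exist. For small $\tau>0$, the function
\[
W=\cos e\theta+\tau\cos(\theta-1)
\]
has a nondegenerate critical point near $k\pi/e$ for each $0\le k<2e$, with value
\[
(-1)^k+\tau\cos(k\pi/e-1)+O(\tau^2).
\]
The numbers $\cos(k\pi/e-1)$ are distinct because $\pi$ is irrational. Hence so are the critical values.

From now until the end of Section~\ref{sec:parameters}, $W$ is simply ramified. It attains its maximum at a single point $\theta_0$, and this maximum is nondegenerate. Let $\sigma$ be the local analytic involution determined by
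\[
W\circ\sigma=W,\qquad \sigma(\theta_0)=\theta_0,\qquad \sigma'(\theta_0)=-1.
\]

\begin{theorem}\label{thm:descent}
For a real trigonometric polynomial $\Phi$, the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0.2ex]
\item $\Psi_\Phi\equiv0$;
\item $\Phi\circ\sigma=\Phi$ near $\theta_0$;
\item $\Phi=P(W)$ for a real polynomial $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Expansion of \eqref{eq:Psi} in powers of $s$ gives
\[
\int_0^{2\pi}\Phi W^{qk}W'\,d\theta=0\qquad(k\ge0).
\]
Since $q$ is odd, polynomials in $w^q$ are uniformly dense in the continuous functions on the range of $W$. Thus $\int_0^{2\pi}\Phi\,\chi(W)W'\,d\theta=0$ for every continuous $\chi$. A value $w$ slightly below $W(\theta_0)$ has exactly two preimages $\theta_-(w)<\theta_0<\theta_+(w)$, and $\sigma$ exchanges them. For $\chi$ supported among these values we obtain
\[
\int\chi(w)\bigl[\Phi(\theta_-(w))-\Phi(\theta_+(w))\bigr]\,dw=0.
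\]
The bracket must vanish, which proves (ii).

Assume (ii), and regard $W$ and $\Phi$ as Laurent polynomials in $z=\exp(\ii\theta)$. By L\"uroth's theorem, $\CC(W,\Phi)=\CC(V)$ for some $V\in\CC(z)$. As $V$ is rational in $W$ and $\Phi$, it is invariant under $\sigma$. Hence $\deg V\ge2$. Write $W=\rho\circ V$ with $\rho$ rational, and suppose that $\deg\rho\ge2$.

By the Riemann--Hurwitz formula, $\rho$ has total ramification $2\deg\rho-2$, of which at most $\deg\rho-1$ lies over infinity. So $\rho$ has a critical point $v_0$ with finite value $w_0$. Since $W$ has poles at $0$ and $\infty$, the fiber $V^{-1}(v_0)$ lies in $\CC^*$. It consists of critical points of $W$ with the common value $w_0$. The polynomial $z^{e+1}\,dW/dz$ has degree $2e$, so the only critical points of $W$ in $\CC^*$ are the $2e$ points on the circle. Their values are distinct, and therefore $V^{-1}(v_0)$ is a single point. The local degree of $W$ at that point is at least $2\deg V\ge4$, which contradicts nondegeneracy.

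Hence $\deg\rho=1$, and $\Phi=P(W)$ with $P$ rational. The function $W$ takes every finite value on $\CC^*$, where $\Phi$ is finite. Thus $P$ is a polynomial. It is real on an interval, so its coefficients are real. This proves (iii).

Finally, under (iii) the integrand defining $\Psi_\Phi$ is the derivative of a function of $W$, which gives (i).
\end{proof}

For $1\le j\le N$ define
\begin{equation}\label{eq:dj}
\begin{aligned}
\nu_j&=\#\Bigl\{i\in\mathbb Z:\ 1\le i\le\frac{j+p+2}{e},\quad i\equiv j\bmod2\Bigr\},\\
d_j&=\min(2j+4,\ j+p+3)-\nu_j.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:dimension}
One has $\dim\calV_j\ge d_j$.
\end{proposition}
\begin{proof}
If $P(W)\in\calT_{j+p+2}$, then $e\deg P\le j+p+2$ and $P(-w)=(-1)^jP(w)$. By Theorem~\ref{thm:descent}, the kernel of $\Phi\mapsto\Psi_\Phi$ on $\calU_j$ thus has dimension at most $\nu_j$ for odd $j$, and at most $\nu_j+1$ for even $j$. For even $j$ the function $\Psi_*$ adds one dimension, since $\Psi_*(0)=2\pi$ and every $\Psi_\Phi$ vanishes at zero. Now apply Lemma~\ref{lem:U}.
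\end{proof}

\section{The zero fiber and simultaneous bifurcation}\label{sec:fibers}
The zeros of $a$ in $[0,R]$ are the origin, of multiplicity $m$, and the simple zeros $r_1,\ldots,r_L$. If $\Psi$ vanishes to order $k$ at zero, then $r^j\Psi(a(r))$ vanishes to order
\begin{equation}\label{eq:orders}
j+mk\quad\text{at }0,\qquad k\quad\text{at each }r_i.
\end{equation}
The next lemma carries out Bautin's argument with successively smaller coefficients at all these points together. We say that a function \emph{has $Z$ sign changes} in a set if the set contains $Z$ pairwise disjoint closed intervals such that, on each of them, the values at the two endpoints are nonzero and of opposite signs.

\begin{lemma}\label{lem:flag}
Let $J_1,\ldots,J_B$ be nonzero real analytic functions on $[0,R]$ whose orders of vanishing at $0$ are strictly decreasing. Suppose that $J_b$ vanishes to order exactly $k_b$ at every $r_i$, where $k_1\ge\cdots\ge k_B\ge0$, and that the $k_b$ take $\kappa$ distinct values. Then some linear combination of the $J_b$ has
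\[
B-1+L(\kappa-1)
\]
sign changes in $(0,R)\setminus\{r_1,\ldots,r_L\}$.
\end{lemma}
\begin{proof}
We construct $S_1=J_1$ and $S_b=S_{b-1}+c_bJ_b$, with $c_b\ne0$, by induction. Each step will keep all earlier intervals and add one new interval if $k_b=k_{b-1}$, or $L+1$ new intervals if $k_b<k_{b-1}$. This gives the stated total.

The function $S_{b-1}$ is not identically zero, and $S_{b-1}/J_b\to0$ as $r\to0$. If $k_b<k_{b-1}$, this quotient also tends to zero at every $r_i$. Take a short open interval to the right of $0$. If $k_b<k_{b-1}$, take in addition a short open interval on each side of each $r_i$. We choose these $1$ or $2L+1$ intervals disjoint from one another and from the earlier closed intervals, and so short that neither $S_{b-1}$ nor $J_b$ vanishes on them.

The quotient $S_{b-1}/J_b$ has constant sign on each interval. When there are $2L+1$ intervals, the same sign occurs on $L+1$ of them, and we retain those. When there is one interval, we retain it. Mark a point in every retained interval.

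Give $c_b$ the sign opposite to the common sign of the quotient. Take $|c_b|$ so small that $S_b$ and $S_{b-1}$ have the same sign at all marked points and all earlier endpoints. On a retained interval, $S_b/J_b$ tends to $c_b$ at the end $0$ or $r_i$, and has the opposite sign at the marked point. Since $J_b$ does not vanish there, the interval contains a closed subinterval at whose endpoints $S_b$ has opposite signs.
\end{proof}

\begin{theorem}\label{thm:count}
For all odd $e\ge3$ and $q\ge1$ with $eq\le N=n-1$,
\begin{equation}\label{eq:Z}
M(n)\ge Z:=\sum_{j=N-m+1}^{N}d_j+L\,(d_N+d_{N-1}),
\end{equation}
where $m,p,L$ and $d_j$ are given by \eqref{eq:mpL} and \eqref{eq:dj}.
\end{theorem}
\begin{proof}
For each $j$ with $N-m<j\le N$, choose a basis of $\calV_j$ whose members have distinct orders of vanishing at zero, and form the functions $r^j\Psi(a(r))$ for $\Psi$ in this basis. Add the $L+1$ functions $r^j\Psi_*(a(r))$ with $j=0,2,\ldots,2L$. By Proposition~\ref{prop:dimension}, the total number of functions satisfies
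\[
B\ge\sum_{j=N-m+1}^Nd_j+L+1.
\]

We check the hypotheses of Lemma~\ref{lem:flag} using \eqref{eq:orders}. In the first group $j$ ranges over $m$ consecutive integers. Hence the orders $j+mk$ are distinct, they exceed $N-m$, and a larger $k$ always gives a larger order. In the second group $k=0$, and the orders are distinct and at most $N-m$. So, when all the functions are listed by decreasing order at the origin, the numbers $k$ are nonincreasing.

Since $m\ge3$, both $j=N$ and $j=N-1$ occur in the first group. By Lemma~\ref{lem:U}, they contribute values of $k$ of opposite parities. Thus $\kappa\ge d_N+d_{N-1}$, and
\[
B-1+L(\kappa-1)\ge Z.
\]
Lemma~\ref{lem:flag} gives a combination $J$ with $Z$ sign changes in $(0,R)$.

Realize $J$ by Proposition~\ref{prop:variation}. For all small $t>0$, the integral $I$ changes sign on the same $Z$ intervals. Fix such a $t$, with $1+G>0$ for $r\le R$. By \eqref{eq:return}, the function $\Delta$ also changes sign on these intervals for all small $\varepsilon>0$. As $\Delta$ is analytic, it has $Z$ distinct isolated positive zeros. They give $Z$ limit cycles of \eqref{eq:family} in the disk $r<2R$.

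The radius $R$ can be chosen arbitrarily small, and then so can $t$ and $\varepsilon$, in that order. As $R\to0$, the coefficients of $a$ tend to those of $r^{m+2L}$. The constructed fields can therefore be taken arbitrarily close to the fixed polynomial field
\[
X_0=\bigl(1+r^{m+2L}W(\theta)^q\bigr)(-y\,\partial_x+x\,\partial_y).
\]
This field has degree at most $n$ and an elementary center at the origin, whose cyclicity is thus at least $Z$.
\end{proof}

\paragraph*{The source of the excess}
The sum in \eqref{eq:Z} is an ordinary count of independent parameters. The term $L(d_N+d_{N-1})$ uses parameters that have already been counted, once more for each circle $r=r_i$. The variation of $G$ is also essential. It raises $d_N$ from about $n$ to about $n+p$, and it contributes to first order because $F_0\ne0$ in \eqref{eq:base}.

\section{Parameter choices and completion of the cyclicity proof}\label{sec:parameters}
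We have
\[
\min(2j+4,\ j+p+3)=j+p+3-(p-1-j)_+,
\]
and the last term vanishes for $j=N-1,N$. Summation in \eqref{eq:Z} gives
\begin{equation}\label{eq:closed}
Z=(m+2L)(n+p+2)-\binom m2-\binom{(m+p-n)_+}{2}-L-E,
\end{equation}
where
\[
E=\sum_{j=N-m+1}^N\nu_j+L(\nu_N+\nu_{N-1})\le(m+2L)\max_{j\le N}\nu_j.
\]
Note also that $m+2L$ equals $n-1$ or $n-2$.

\paragraph*{The asymptotic bound}
For large $n$, choose odd $e$ with $|e-\sqrt n|\le1$, and then odd $q$ with $|eq-\frac35n|\le e$. Both $m$ and $p$ equal $\frac35n+O(\sqrt n)$, and $\nu_j=O(\sqrt n)$ uniformly in $j$. By \eqref{eq:closed},
\[
Z=\left(\frac85-\frac9{50}-\frac1{50}\right)n^2+O(n^{3/2})
=\frac75n^2+O(n^{3/2}).
\]

\paragraph*{All degrees $n\ge34$}
Take $q=3$, and let $e$ be the largest odd integer with $5e\le n+1$. Then $e\ge7$, $m=3e\le N$, $p=2e$ and $n+1\le5e+9$. Since $m+p-n\le1$, the second binomial coefficient in \eqref{eq:closed} is zero. For $j\le N$,
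\[
\frac{j+p+2}{e}\le7+\frac9e<9,
\]
so $\nu_j\le4$. Writing $L=\frac12(m+2L)-\frac32e$ and using $m+2L\ge n-2$, we obtain
\[
Z\ge(n-2)\Bigl(n+2e-\frac52\Bigr)-\frac92e^2+3e.
\]
Since $n\ge5e-1$ and $e\ge7$, it follows that
\begin{align*}
Z-(n^2+3n-6)&\ge\Bigl(2e-\frac{15}2\Bigr)n-\frac92e^2-e+11\\
&\ge\frac{11e^2-81e+37}{2}>0.
\end{align*}

\paragraph*{The remaining eight degrees}
For $n=22,24,26,28,30,31,32,33$ we evaluate \eqref{eq:Z} with $q=3$ and $e=5$ or $7$. Table~\ref{tab:low} shows that $Z>n^2+3n-6$ in each case. Together with Theorem~\ref{thm:count}, these three calculations prove Theorem~\ref{thm:main}.\qed

\section{Weak foci of high order}\label{sec:focus}
A dimension bound suffices to produce sign changes. To construct a real weak focus we need more, namely that an \emph{initial segment} of the focus quantities has independent differentials. We verify this for one complex binomial generator and deduce it for a generic real generator.

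\subsection{Independence of the initial moments}
For $W\in\calT_e$ and $i\ge0$ put
\[
\Lambda_i(\Phi)=\int_0^{2\pi}\Phi\,W^{2qi}W'\,d\theta.
\]

\begin{lemma}\label{lem:normal}
Let $e\ge3$, $q\ge1$ and $D$ be odd integers with $\gcd(q,e-1)=1$ and $2e-2\le D<2e(e-1)$. There are $W\in\calT_e$ of degree exactly $e$ and an integer $K\ge D-2e+4$ such that $\Lambda_0,\ldots,\Lambda_{K-1}$ are linearly independent on $\calT_D$.
\end{lemma}
\begin{proof}
Put
\[
h=2e-2,\qquad T=\left\lfloor\frac{D+1}{e-1}\right\rfloor,\qquad
K=(e-1)(T-1).
\]
Then $K\ge D-2e+4$. The complexification of $\calT_D$ has the basis $z^{-l}$, with $l$ odd and $|l|\le D$. With $\mu_i=2qi+1$,
\[
\Lambda_i(z^{-l})=\frac{2\pi\ii\,l}{\mu_i}\,[z^l]W^{\mu_i},
\]
where $[z^l]$ denotes a Laurent coefficient. We must therefore make the matrix $([z^l]W^{\mu_i})$, with rows $0\le i<K$ and columns $l$, have rank $K$. Its minors are polynomials in the coefficients of $W$. The real elements of degree exactly $e$ are Zariski dense in $\calT_e\otimes\CC$. So it suffices to treat the complex generator
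\[
W=z^e+z^{2-e}.
\]

For this generator, $[z^l]W^\mu=0$ unless $l\equiv e\mu\pmod h$. The matrix splits into $e-1$ blocks, one for each odd residue class modulo $h$. Since $\gcd(e,h)=1$ and $\gcd(q,e-1)=1$, each block has exactly $T-1$ rows. Fix a block, and let $l_1<\cdots<l_S$ be its column indices. They form an arithmetic progression of difference $h$, with $S\ge T$. Since $D\ge h$, we have $l_1<0<l_S$.

For an exponent $\mu$ belonging to this block, define the integers
\[
u_b=\frac{(e-2)\mu+l_b}{h},\qquad v_b=\frac{e\mu-l_b}{h}\qquad(1\le b\le S).
\]
Then $u_S>0$ and $v_1>0$. With the convention that the reciprocal factorial of a negative integer is zero,
\[
[z^{l_b}]W^\mu=\frac{\mu!}{u_b!\,v_b!}
=\frac{\mu!\,h^{1-S}}{u_S!\,v_1!}\,P_b(\mu),
\]
where
\[
P_b(\mu)=\prod_{c>b}\bigl((e-2)\mu+l_c\bigr)\prod_{c<b}(e\mu-l_c).
\]
The factor in front of $P_b(\mu)$ is nonzero and depends only on the row. It remains to show that the span of $P_1,\ldots,P_S$ interpolates arbitrary values at any $T-1$ distinct positive points. Products of this shape are familiar from determinant evaluations \cite[Lemma~3]{Krattenthaler1999}; we argue directly.

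Each $P_b$ has degree $S-1$. Put $\alpha_b=-l_b/(e-2)$, so that $P_c(\alpha_b)=0$ for $c<b$. Call $b$ exceptional if also $P_b(\alpha_b)=0$. By triangularity, the polynomials $P_b$ with nonexceptional $b$ are linearly independent.

If $b$ is exceptional, then $-el_b=(e-2)l_c$ for some $c<b$. Since $\gcd(e,e-2)=1$, this means that
\[
l_b=(e-2)\beta,\qquad l_c=-e\beta
\]
for an integer $\beta$ with $0<\beta\le D/e<h$. As $\gcd(e-2,h)=1$, the residue class of the block determines $\beta$ modulo $h$. Hence there is at most one exceptional index. If there is one, then every $P_k$ vanishes at $-\beta$: it contains the factor $(e-2)\mu+l_b$ when $k<b$, and the factor $e\mu-l_c$ when $k\ge b$.

By dimension, the span consists either of all polynomials of degree at most $S-1$, or of all those that vanish at the negative point $-\beta$. In both cases it interpolates arbitrary values at $S-1\ge T-1$ distinct positive points. Every block therefore has full row rank.
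\end{proof}

\subsection{Completion of the weak-focus construction}
\begin{proof}[Proof of Theorem~\ref{thm:focus}]
Let $n\ge26$ be even, so that $N$ is odd. Choose $e$ such that $e-1$ is a power of two and $\sqrt n\le e-1<2\sqrt n$. Then $e$ is odd and $3\le e\le N$. Let $q$ be the largest odd integer with $m=eq\le N$. We have $\gcd(q,e-1)=1$ and $m\ge N-2e+2$. The odd integer $D=N+p+2$ satisfies
\[
D<2n\le2(e-1)^2,\qquad
D-2e+4\ge2n-5e+6>2n-10\sqrt n+1>1.
\]
In particular, $2e-2\le D<2e(e-1)$. Lemma~\ref{lem:normal} provides a generator $W$ and an integer $K>2n-10\sqrt n$.

Consider \eqref{eq:family} with
\[
F=r^N(W'+\phi'),\qquad G=r^N(W^q+\gamma),\qquad
\phi\in\calT_{N+2},\quad\gamma\in\calT_N.
\]
Its linear part is $(-y,x)$, and its nonlinear part is homogeneous of degree $n$. Equation \eqref{eq:polar} is invariant under multiplication of $r$ by an $N$th root of unity. Hence
\[
\Delta(r)=\sum_{k\ge1}\delta_k(\varepsilon,\phi,\gamma)\,r^{Nk}
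\]
with analytic coefficients $\delta_k$. By \eqref{eq:return},
\[
\delta_k(0,\phi,\gamma)=(-1)^{k-1}\int_0^{2\pi}(W'+\phi')(W^q+\gamma)^{k-1}\,d\theta.
\]
These coefficients vanish at $\phi=\gamma=0$. Integration by parts shows that the differential of $\delta_{2i+2}(0,\cdot,\cdot)$ at that point is
\[
(\phi,\gamma)\longmapsto(2i+1)\,\Lambda_i(qW^{q-1}\phi-\gamma).
\]
By Lemma~\ref{lem:U}, the argument of $\Lambda_i$ ranges over all of $\calT_D$. Lemma~\ref{lem:normal} then shows that
\[
(\phi,\gamma)\longmapsto(\delta_2,\delta_4,\ldots,\delta_{2K})
\]
is a submersion at the origin when $\varepsilon=0$. The implicit function theorem gives real $\phi,\gamma$ and $\varepsilon\ne0$ with
\[
\delta_2=\delta_4=\cdots=\delta_{2K-2}=0,\qquad \delta_{2K}\ne0.
\]

The first term of $\Pi(r)-r=\varepsilon r\Delta(r)$ has an odd exponent. Since $N$ is odd, the first nonzero $\delta_k$ has even index, and so it is $\delta_{2K}$. The origin is therefore a weak focus of order $NK\ge(n-1)(2n-10\sqrt n)$. For odd $n$, the last assertion of the theorem follows from the construction in degree $n-1$.
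\end{proof}

\appendix
\section{Explicit counts in low degree}\label{app:table}
We take $q=3$ throughout. For $e=5$, formula \eqref{eq:dj} gives
\begin{align*}
(d_7,\ldots,d_{25})=(&16,18,20,21,22,23,23,25,25,27,\\
&27,28,29,30,31,32,32,34,34).
\end{align*}
For $e=7$ it gives
\begin{align*}
(d_7,\ldots,d_{32})=(&16,19,20,23,24,26,28,29,30,31,32,33,33,\\
&35,35,37,37,39,39,40,41,42,43,44,45,46).
\end{align*}
In Table~\ref{tab:low} the sum is over $n-3e\le j\le n-1$.

\begin{table}[ht]
\centering
\caption{The lower bound $Z$ in \eqref{eq:Z} and the conjectured value.}\label{tab:low}
\medskip
\begin{tabular}{@{}ccccccc@{}}
\toprule
$n$ & $e$ & $L$ & $\sum d_j$ & $d_N+d_{N-1}$ & $Z$ & $n^2+3n-6$\\
\midrule
22 & 5 & 3 & 365 & 61 & 548 & 544\\
24 & 5 & 4 & 395 & 64 & 651 & 642\\
26 & 5 & 5 & 422 & 68 & 762 & 748\\
28 & 7 & 3 & 647 & 81 & 890 & 862\\
30 & 7 & 4 & 697 & 85 & 1037 & 984\\
31 & 7 & 4 & 721 & 87 & 1069 & 1048\\
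32 & 7 & 5 & 743 & 89 & 1188 & 1114\\
33 & 7 & 5 & 765 & 91 & 1220 & 1182\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
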